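\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\swapnumbers
\theoremstyle{definition}
\newtheorem{ttt}{}[section]
\newtheorem{nota}[ttt]{Notation}
\newtheorem{defi}[ttt]{Definition}
\newtheorem{remark}[ttt]{Remark}
\theoremstyle{plain}
\newtheorem{fac}[ttt]{Fact}
\newtheorem{lem}[ttt]{Lemma}
\newtheorem{prop}[ttt]{Proposition}
\newtheorem{coro}[ttt]{Corollary}
\newtheorem{theo}[ttt]{Theorem}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cl}{cl}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\calD}{\mathscr D}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{#1 step.} #2\par\nopagebreak\noindent\ignorespaces}
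\newcommand{\pt}[1]{\par\smallskip\noindent\textup{#1}\ \ignorespaces}

\title{\textbf{On the order two Brauer classes for cubic surfaces:\\ a proof by parity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Elsenhans and Jahnel that describes the
order two elements of $\Br(S)/\Br(\bbQ)$, for a smooth cubic surface $S$, in terms
of Galois invariant double-sixes. The method is to reduce the Picard lattice modulo
two and to look at the parity of intersection numbers. Neither a computer nor a
classification of subgroups of $W(E_6)$ or of their orbits is needed. We also
obtain a short proof of Swinnerton-Dyer's list of the five possible Brauer groups.
\end{abstract}

\section{Introduction}

\begin{ttt}
A smooth cubic surface $\pi\colon S\to\Spec\bbQ$ can have points over every
completion of $\bbQ$ without having a rational point. This was discovered by Sir
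Peter Swinnerton-Dyer~\cite{SD1}. Yu.\,I.~Manin~\cite{Ma} traced failures of this
kind, and failures of weak approximation, to the group
\[
\Br(S)/\pi^*\Br(\bbQ)\;\cong\;H^1(\Gal(\Qbar/\bbQ),\Pic(S_{\Qbar})).
\]
It depends only on the subgroup of $W(E_6)$ by which the Galois group permutes the
27~lines.

In 1993, Swinnerton-Dyer~\cite{SD2} showed that this group is $0$, $\bbZ/2\bbZ$,
$(\bbZ/2\bbZ)^2$, $\bbZ/3\bbZ$, or $(\bbZ/3\bbZ)^2$. He also related its elements
of order two to those invariant double-sixes in which no sixer, no pair of opposite
lines, and no set of three such pairs is invariant \cite[Lemma~1]{SD2}. See
P.\,K.~Corn \cite[Lemma~1.3.9 and Theorem~1.4.1]{Co} for another account. (We quote
both works from the summary in \cite[Lemma~3.1]{We}.)
\end{ttt}

\begin{ttt}
A.-S.~Elsenhans and J.~Jahnel~\cite{EJ1} attached a Brauer class $\cl(\calD)$ to
every Galois invariant double-six $\calD$ and determined this class map completely
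\cite[Theorem~5.11]{EJ1}. Syzygetic double-sixes have the same class, and the
classes of an azygetic triple add up to zero. Unless $\Br(S)/\pi^*\Br(\bbQ)$
vanishes altogether, \emph{every} $\cl(\calD)$ is non-zero, and all elements of
order two arise in this way. A companion statement is that a Brauer group of order
two or four is always obtained, by a bijective restriction map, from one of two
model cases \cite[Propositions~5.5 and~5.8]{EJ1}.

Their proof computes the model cases by hand. It then runs through the 350
conjugacy classes of subgroups of $W(E_6)$ in {\tt GAP}, and checks by machine that
three injectivity criteria cover all the cases that occur. The order three classes
are treated similarly in~\cite{EJ2}.
\end{ttt}

\begin{ttt}
In this article, we prove the results on order two classes for all subgroups of
$W(E_6)$ at once. They are Theorems~\ref{main} and~\ref{restr} below. The proof
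uses only the classical description of the 27~lines and elementary group cohomology.
In particular, no result of \cite{SD2}, \cite{Co}, or \cite{EJ1} enters.

The key point is the following. A double-six is the same as a pair $\pm\alpha$ of
roots, and its class vanishes exactly when $\alpha$ is congruent modulo two to an
invariant divisor class~$v$. The root $\beta$ of an azygetic double-six then has odd,
hence non-zero, intersection number with~$v$. Therefore, no Galois automorphism can
send $\beta$ to $-\beta$. This observation replaces the case-by-case study of the
restriction maps.
\end{ttt}

\begin{ttt}
Several of the tools are well known. The dictionary between sixers and roots may be
found in \cite[\S9.1]{Do} and \cite[\S2]{BFS}. The identification of the lines and
double-sixes with the non-zero vectors of $\bbF_2^6$ is classical, too. To describe
the $2$-torsion of $H^1$ by invariant classes modulo two is a standard device in this
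subject; cf.\ \cite{Co} and, for degree four, \cite{VV}. The fact that order two
classes come from double-sixes is Swinnerton-Dyer's, and we claim no originality for
that step. What we have not seen elsewhere is the parity argument above, which also
controls the restriction maps, and the parity argument that bounds the order of
the group.
\end{ttt}

\begin{ttt}
Two complements conclude the article. In section~\ref{expl}, we recover the
quaternion algebra of \cite{EJ1} from our description of $\cl(\calD)$. In
section~\ref{five}, we complete the proof of Swinnerton-Dyer's list by moving a
cocycle to a vertex of an alcove. This is modelled on the method of A.~Borel and
J.~de~Siebenthal~\cite{BS}. The coefficients of the highest root play a similar role
in M.~Bright's work~\cite{Bri} on singular del Pezzo surfaces.
\end{ttt}

\section{Lines and roots -- Generalities}

\begin{nota}
Put $\Lambda:=\Pic(S_{\Qbar})$ and let $h\in\Lambda$ be the class of a plane
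section. We write $W$ for the group of isometries of $\Lambda$ that fix~$h$. It is
the automorphism group of the configuration of the 27~lines and is isomorphic to
$W(E_6)$ \cite[Theorem~23.9]{Ma}.

Throughout, $\Gamma$ denotes an arbitrary subgroup of $W$, and ``invariant'' means
$\Gamma$-invariant. The abelian group $H^1(\Gamma,\Lambda)$ is finite. When $\Gamma$
is the image of $\Gal(\Qbar/\bbQ)$, inflation identifies it with
$H^1(\Gal(\Qbar/\bbQ),\Lambda)$, since $\Lambda$ is torsion-free. In that case, there
is a canonical isomorphism \cite[Lemma~43.1.1]{Ma}
\[
\delta\colon H^1(\Gamma,\Lambda)\longrightarrow\Br(S)/\pi^*\Br(\bbQ),
\]
which turns all statements below into statements on Brauer classes.
\end{nota}

\begin{ttt}
We recall the blown-up model; see \cite[\S V.4]{Ha} and \cite[\S9.1]{Do}. A
\emph{sixer} is a set of six mutually skew lines. There are 72 of them, and each
one is the set $\{E_1,\dots,E_6\}$ of exceptional curves of a blow-down
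to~$\mathbf P^2$. With $l$ the pull-back of a line, $l,E_1,\dots,E_6$ is an
orthogonal basis of $\Lambda$ such that $l^2=1$ and $E_i^2=-1$. Put
$E:=E_1+\dots+E_6$. Then $h=3l-E$, and the other 21~lines are
\[
G_i=2l-E+E_i,\qquad F_{ij}=l-E_i-E_j .
\]
A \emph{root} is a class $\alpha$ such that $\alpha\cdot h=0$ and $\alpha^2=-2$.
There are 72 roots, namely
\[
E_i-E_j,\qquad \pm(l-E_i-E_j-E_k),\qquad \pm\rho\quad\text{for }\rho:=2l-E,
\]
where $i,j,k$ are distinct.
\end{ttt}

\begin{ttt}\label{dict}
One has $3\rho=2h-E$ and
\[
\rho\cdot E_i=1,\qquad \rho\cdot G_i=-1,\qquad \rho\cdot F_{ij}=0 .
\]
Thus the sixer and the root $\rho$ determine each other. This gives a
$W$-equivariant bijection between the 72 sixers and the 72 roots. In particular,
any given root is equal to $\rho$ in a suitable model.

The sixers belonging to $\alpha$ and $-\alpha$ together form a \emph{double-six}
$\calD_\alpha=\calD_{-\alpha}$. It consists of the twelve lines having odd
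intersection number with~$\alpha$. It is invariant if and only if
$\sigma\alpha=\pm\alpha$ for all $\sigma\in\Gamma$.

Two distinct double-sixes are called \emph{syzygetic} if they share four lines and
\emph{azygetic} if they share six. For $\beta=E_i-E_j$, we have $\rho\cdot\beta=0$
and $\calD_\rho\cap\calD_\beta=\{E_i,E_j,G_i,G_j\}$. For $\beta=l-E_i-E_j-E_k$, we
have $\rho\cdot\beta=-1$, and the common lines are $E_i,E_j,E_k$ and the three $G_m$
with $m\neq i,j,k$. Hence, for any two roots,
\begin{align*}
\alpha\cdot\beta\text{ is even}&\iff\calD_\alpha,\calD_\beta\text{ are equal or syzygetic},\\
\alpha\cdot\beta\text{ is odd}&\iff\calD_\alpha,\calD_\beta\text{ are azygetic}.
\end{align*}
In the latter case, we may choose the signs so that $\alpha\cdot\beta=1$. Then
$\alpha+\beta$ is a root, and $\calD_{\alpha+\beta}$ is the symmetric difference of
$\calD_\alpha$ and $\calD_\beta$. These three double-sixes form an \emph{azygetic
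triple}. If two of them are invariant then so is the third.
\end{ttt}

\begin{fac}\label{perm}
If\/ $\Gamma$ fixes a root then $H^1(\Gamma,\Lambda)=0$. If\/ $\Gamma$ stabilizes a
double-six then $H^1(\Gamma,\Lambda)$ is annihilated by~$2$.
\end{fac}

\begin{proof}
A group fixing $\rho$ permutes the $E_i$ and fixes $l=(h+E)/3$. So $\Lambda$ is a
permutation module, and $H^1$ vanishes by Shapiro's lemma. A group stabilizing
$\calD_\rho$ has a subgroup of index at most two that fixes~$\rho$. Restriction to
this subgroup, followed by corestriction, is multiplication by the index.
\end{proof}

\section{Double-sixes modulo two}

\begin{lem}\label{table}
Every non-zero element of\/ $V:=\Lambda/(2\Lambda+\bbZ h)$ is represented by exactly
one among the 27~lines and the 36~pairs $\pm\alpha$ of roots. In particular, if the
element is invariant then so is the line, respectively the pair, representing it.
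\end{lem}

\begin{proof}
In $V$, we have $l=E$, and $E_1,\dots,E_6$ is an $\bbF_2$-basis. Write the elements
of $V$ as $\sum_{i\in I}E_i$ for $I\subseteq\{1,\dots,6\}$. The lines and the pairs of
roots give the following sets.
\[
\begin{array}{c|cccccc}
 & E_i & \pm(E_i-E_j) & \pm(l-E_i-E_j-E_k) & F_{ij} & G_i & \pm\rho\\ \hline
I & \{i\} & \{i,j\} & \{i,j,k\}^c & \{i,j\}^c & \{i\}^c & \{1,\dots,6\}\\
\#I & 1&2&3&4&5&6
\end{array}
\]
Each non-empty subset appears exactly once.
\end{proof}

\begin{ttt}
Multiplication by $2$ on $\Lambda$ yields the exact sequence
\[
\Lambda^\Gamma\longrightarrow(\Lambda/2\Lambda)^\Gamma
\stackrel{\partial}{\longrightarrow}H^1(\Gamma,\Lambda)[2]\longrightarrow0 .
\]
For $x\in\Lambda$ invariant modulo $2\Lambda$, the class $\partial x$ is given by the
cocycle $\sigma\mapsto\frac12(\sigma x-x)$. It is zero if and only if $x$ is congruent
modulo $2\Lambda$ to an invariant element of~$\Lambda$. In particular, $\partial h=0$.
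\end{ttt}

\begin{defi}\label{class}
The \emph{class} of an invariant double-six $\calD_\alpha$ is
$\cl(\calD_\alpha):=\partial\alpha\in H^1(\Gamma,\Lambda)$.
\end{defi}

\noindent
The class is clearly compatible with restriction to subgroups. We check in
Remark~\ref{same} that it agrees with the one defined in~\cite{EJ1}.

\begin{theo}[Elsenhans--Jahnel]\label{main}
Let $\Gamma\subseteq W$ be any subgroup.
\pt{a)} Let $\calD_1\neq\calD_2$ be invariant double-sixes. If they are syzygetic then
$\cl(\calD_1)=\cl(\calD_2)$. If they are azygetic and $\calD_3$ completes the triple
then $\cl(\calD_1)+\cl(\calD_2)+\cl(\calD_3)=0$.
\pt{b)} Suppose that $H^1(\Gamma,\Lambda)\neq0$.
\pt{\quad i)} The class of every invariant double-six is non-zero. The image of\/ $\cl$
is precisely the set of elements of order two.
\pt{\quad ii)} Two distinct invariant double-sixes are syzygetic if and only if their
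classes agree, and azygetic if and only if their classes differ.
\end{theo}

\begin{proof}
\leavevmode
\step{First}{The relations.}
In the azygetic case, a) is just the equation
$\partial\alpha+\partial\beta+\partial(\alpha+\beta)=0$. In the syzygetic case, we may
assume that the two roots are $\rho$ and $\beta=E_i-E_j$. Then
\[
\rho+\beta\equiv F_{ij}+h\pmod{2\Lambda}.
\]
By Lemma~\ref{table}, the line $F_{ij}$ is invariant. Hence
$\partial\rho+\partial\beta=0$.

\step{Second}{Every element of order two is the class of a double-six.}
Write the element as $\partial x$. Since $\partial h=0$, we may change $x$ by any
element of $2\Lambda+\bbZ h$. By Lemma~\ref{table}, we may therefore assume that $x$
is zero, an invariant line, or a root whose double-six is invariant. In the first two
cases, $\partial x$ would vanish.

\step{Third}{If one class vanishes then $H^1(\Gamma,\Lambda)=0$.}
Let $\calD_\alpha$ be invariant with $\cl(\calD_\alpha)=0$. Then
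$\alpha\equiv v\pmod{2\Lambda}$ for some $v\in\Lambda^\Gamma$. By Fact~\ref{perm} and
the second step, it suffices to show that $\cl(\calD_\beta)=0$ for every invariant
double-six~$\calD_\beta$.

If $\alpha\cdot\beta$ is even then $\cl(\calD_\beta)=\cl(\calD_\alpha)=0$ by the first
step. If $\alpha\cdot\beta$ is odd then $v\cdot\beta$ is odd, too. For every
$\sigma\in\Gamma$, we get
\[
v\cdot\sigma\beta=v\cdot\beta\neq0,
\]
which rules out $\sigma\beta=-\beta$. Hence $\beta\in\Lambda^\Gamma$ and
$\partial\beta=0$.

\smallskip
This proves b.i). Finally, b.ii) follows from a), because $\cl(\calD_3)\neq0$
by~b.i).
\end{proof}

\begin{coro}\label{size}
Let $\Gamma\subseteq W$ be any subgroup.
\pt{i)} If\/ $\Gamma$ stabilizes a double-six, as it does whenever
$H^1(\Gamma,\Lambda)$ has even order, then $H^1(\Gamma,\Lambda)$ is $0$, $\bbZ/2\bbZ$,
or $(\bbZ/2\bbZ)^2$. In the last case, the non-zero elements are the classes of three
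invariant double-sixes forming an azygetic triple.
\pt{ii)} If $\calD_\alpha$ and $\calD_\beta$ are invariant and azygetic then either
$H^1(\Gamma,\Lambda)\cong(\bbZ/2\bbZ)^2$, or $\Gamma$ fixes $\beta$ and
$H^1(\Gamma,\Lambda)=0$.
\end{coro}

\begin{proof}
i) By Fact~\ref{perm} and Theorem~\ref{main}, the group is annihilated by $2$ and each
of its non-zero elements is the class of an invariant double-six. Suppose that
$\cl(\calD_\alpha)$ and $\cl(\calD_\beta)$ are distinct. Then $\calD_\alpha$ and
$\calD_\beta$ are azygetic, say $\alpha\cdot\beta=1$. For any invariant $\calD_\gamma$,
one of the three numbers $\gamma\cdot\alpha$, $\gamma\cdot\beta$, and
$\gamma\cdot(\alpha+\beta)$ is even. Hence $\cl(\calD_\gamma)$ is equal to
$\cl(\calD_\alpha)$, $\cl(\calD_\beta)$, or $\cl(\calD_{\alpha+\beta})$.

\smallskip\noindent
ii) If $H^1(\Gamma,\Lambda)\neq0$ then the two classes are distinct and non-zero, and
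i) applies. If $H^1(\Gamma,\Lambda)=0$ then $\Gamma$ fixes $\beta$, as shown in the
third step above.
\end{proof}

\section{The restriction maps}

\begin{nota}
Let $U_1\subset W$ be the stabilizer of a double-six, and let $U_3\subset W$ be the
group stabilizing each member of an azygetic triple. By~\ref{dict}, we may assume that
$U_1$ is the stabilizer of $\calD_\rho$, and that $U_3$ is the common stabilizer of
$\calD_\rho$ and $\calD_\beta$ for $\beta=l-E_1-E_2-E_3$.
\end{nota}

\begin{lem}[The model cases]\label{model}
One has $H^1(U_1,\Lambda)\cong\bbZ/2\bbZ$, generated by $\cl(\calD_\rho)$, and
$H^1(U_3,\Lambda)\cong(\bbZ/2\bbZ)^2$.
\end{lem}

\begin{proof}
The group $U_1$ contains the permutations of the six indices and the reflection
$s\colon x\mapsto x+(x\cdot\rho)\rho$, which interchanges $E_i$ and~$G_i$. Thus it is
transitive on the twelve lines of~$\calD_\rho$. Any other double-six contains four or
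six of these lines and is therefore not invariant. So $\cl(\calD_\rho)$ generates
$H^1(U_1,\Lambda)$. An invariant $v\in\Lambda$ has the same intersection number $n$
with each of the twelve lines. As they span $\Lambda\otimes\bbQ$, this forces $v=nh$.
But $\rho$ is non-zero in $V$, whence $\cl(\calD_\rho)\neq0$.

The element $s\circ(14)(25)(36)$ sends $\rho$ to $-\rho$ and $\beta$ to
$s(\rho-\beta)=-\beta$. It lies in $U_3$ and does not fix~$\beta$. Now apply
Corollary~\ref{size}.ii).
\end{proof}

\begin{remark}\label{same}
In \cite[Definition~4.1]{EJ1}, the Brauer class of a Galois invariant double-six
$\calD$ is obtained by pulling back the non-zero element of $H^1(U_1,\Lambda)$, for
$U_1$ the stabilizer of $\calD$, and applying~$\delta$. By Lemma~\ref{model}, the result
is $\delta(\cl(\calD))$. Hence Theorem~\ref{main} yields all of
\cite[Theorem~5.11]{EJ1}.
\end{remark}

\begin{theo}[Elsenhans--Jahnel]\label{restr}
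Let $\Gamma\subseteq W$ be any subgroup.
\pt{a)} If\/ $\Gamma\subseteq\Gamma'\subseteq U_1$ and $H^1(\Gamma,\Lambda)\neq0$ then
$H^1(\Gamma',\Lambda)$ is non-zero and restricts injectively to $H^1(\Gamma,\Lambda)$.
\pt{b)} If $H^1(\Gamma,\Lambda)$ has order two then $\Gamma$ lies in a group of
type~$U_1$. For every such group, the restriction
$H^1(U_1,\Lambda)\to H^1(\Gamma,\Lambda)$ is bijective.
\pt{c)} If $H^1(\Gamma,\Lambda)$ has order four then $\Gamma$ lies in a group of
type~$U_3$. For every such group, the restriction
$H^1(U_3,\Lambda)\to H^1(\Gamma,\Lambda)$ is bijective.
\end{theo}

\begin{proof}
a) There is at least one $\Gamma'$-invariant double-six, and every non-zero element of
$H^1(\Gamma',\Lambda)$ is the class of one. By Theorem~\ref{main}.b.i), the class of
such a double-six has non-zero restriction to~$\Gamma$.

\smallskip\noindent
b) and c) The inclusions follow from Corollary~\ref{size}.i). The restriction maps are
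injective by a), and source and target have the same order by Lemma~\ref{model}.
\end{proof}

\begin{remark}
Parts b) and c) are \cite[Propositions~5.5 and~5.8]{EJ1}. Part a), together with
Corollary~\ref{size}, gives \cite[Corollary~5.9]{EJ1}. This includes the assertion,
observed experimentally there, that a group $(\bbZ/2\bbZ)^2$ can drop to zero only on
subgroups that stabilize a sixer.
\end{remark}

\section{The explicit Brauer class}\label{expl}

\begin{nota}
Let $\Gamma$ be the image of $\Gal(\Qbar/\bbQ)$ and suppose that $\calD_\rho$ is
invariant. Let $\bbQ(\sqrt D)$ be the field of definition of its two sixers. The 30
tritangent planes $[E_i,G_j,F_{ij}]$ form a Galois invariant set, as do the 15
tritangent planes $[F_{ij},F_{km},F_{np}]$. The two unions of planes are therefore
defined by forms $\Phi_{30}$ and $\Phi_{15}$ with rational coefficients. Put
$f:=\Phi_{30}/\Phi_{15}^2\in\bbQ(S)^*$.
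\end{nota}

\begin{prop}[{cf.\ \cite[Fact~6.2]{EJ1}}]
The image of $\delta(\cl(\calD_\rho))$ in $\Br(\bbQ(S))/\pi^*\Br(\bbQ)$ is the class of
the quaternion algebra $(D,f)$.
\end{prop}

\begin{proof}
We use the standard description of $\delta$ \cite[Lemma~43.1.1]{Ma}. Lift a
$1$-cocycle with values in $\Lambda$ to a cochain with values in $\Div(S_{\Qbar})$. If
the coboundary of this cochain is the divisor of a $2$-cocycle with values in
$\Qbar(S)^*$ then that $2$-cocycle represents the Brauer class over $\bbQ(S)$, modulo
constant classes.

Consider the divisors $E=\sum E_i$, $G:=\sum G_i$, $F:=\sum F_{ij}$, and $Z:=5E-2F$.
The forms $\Phi_{30}$ and $\Phi_{15}$ cut out $5E+5G+2F$ and $3F$, respectively. Hence
$\divi f=Z+\sigma Z$ for every $\sigma$ that interchanges the sixers. As
$E\sim2h-3\rho$ and $F\sim5h$, we have $Z\sim-15\rho$.

The cocycle $\frac12(\sigma\rho-\rho)$ takes the value $-\rho$ if $\sigma$ interchanges
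the sixers, and $0$ otherwise. So the cochain with the corresponding values $Z$ and $0$
lifts a cocycle representing $15\cl(\calD_\rho)=\cl(\calD_\rho)$. Its coboundary at
$(\sigma,\tau)$ is $\divi f$ if both $\sigma$ and $\tau$ interchange the sixers, and $0$
otherwise. This is the divisor of the usual $2$-cocycle of $(D,f)$.
\end{proof}

\section{Application: Swinnerton-Dyer's list}\label{five}

\begin{ttt}\label{alcove}
Equip $R:=h^\perp\subset\Lambda\otimes\bbR$ with the negative of the intersection form.
The roots form a system of type $E_6$ in $R$ with Weyl group $W$ and root lattice
$Q=\Lambda\cap R$. Since $\Lambda$ is unimodular, its orthogonal projection to $R$ is
the weight lattice~$P$. One has $[P:Q]=3$; see \cite[\S1]{BFS}.

We need the following textbook facts on the affine Weyl group $Q\rtimes W$
\cite[Ch.~V, \S3.3, Ch.~VI, \S2, and Planche~V]{Bo}. It has as a fundamental domain the
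closed simplex $A\subset R$ with vertices $0$ and $\varpi_i/m_i$. Here
$\varpi_1,\dots,\varpi_6\in P$ are the fundamental weights, and
$(m_1,\dots,m_6)=(1,2,2,3,2,1)$ are the coefficients of the highest root. The stabilizer
of a point of $A$ is generated by the reflections in the walls of $A$ through that
point. For the vertex $\varpi_4/3$, these walls form a diagram of type $A_2+A_2+A_2$.
\end{ttt}

\begin{theo}[Swinnerton-Dyer]
For every subgroup $\Gamma\subseteq W$, the group $H^1(\Gamma,\Lambda)$ is isomorphic to
$0$, $\bbZ/2\bbZ$, $(\bbZ/2\bbZ)^2$, $\bbZ/3\bbZ$, or $(\bbZ/3\bbZ)^2$.
\end{theo}

\begin{proof}
\leavevmode
\step{First}{Cocycles as points.}
Put $X:=\{x\in R\mid\sigma x-x\in Q\text{ for all }\sigma\in\Gamma\}$. A cocycle with
values in $\Lambda$ becomes a coboundary $\sigma\mapsto\sigma x-x$ in
$\Lambda\otimes\bbR$. Since $h$ is invariant, we may replace $x$ by its projection to
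$R$, and then $x\in X$. The points of $P$, being projections of elements of $\Lambda$,
lie in $X$ and give coboundaries in~$\Lambda$. Thus there is a surjective homomorphism
\[
X/P\longrightarrow H^1(\Gamma,\Lambda).
\]

\step{Second}{Moving to a vertex.}
Let $x\in X$ and choose $w\in Q\rtimes W$ such that $x\in wA$. For $\sigma\in\Gamma$, the
affine map $y\mapsto\sigma y-(\sigma x-x)$ belongs to $Q\rtimes W$ and fixes~$x$.
By~\ref{alcove}, it fixes pointwise the smallest face of $wA$ containing~$x$. If $y$ is a
vertex of that face then $\sigma y-y=\sigma x-x$ for all $\sigma\in\Gamma$. So $y$ lies
in $X$ and defines the same cocycle as~$x$.

One of $y$, $2y$, and $3y$ lies in~$P$. Hence every element of $H^1(\Gamma,\Lambda)$ has
order at most three. Order three is possible only for $y=w(\varpi_4/3)$. In that case,
taking linear parts shows that $\Gamma$ lies in the Weyl group
$S_3\times S_3\times S_3$ of a subsystem $A_2+A_2+A_2$.

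\step{Third}{The order.}
If $H^1(\Gamma,\Lambda)$ has even order then Corollary~\ref{size}.i) applies. Otherwise,
it is annihilated by $3$, and we have to show that its order is at most nine.
Restriction to a $3$-Sylow subgroup is injective. We may therefore assume that $\Gamma$
is a $3$-group and $H^1(\Gamma,\Lambda)\neq0$.

By the second step, $R$ is then the orthogonal sum of three planes, spanned by roots, on
each of which $\Gamma$ acts by rotations of order dividing three. None of these actions
is trivial, by Fact~\ref{perm}. The three kernels have index three and share the
identity, so they do not cover~$\Gamma$. Hence some $\sigma\in\Gamma$ rotates each of the
planes by $\pm2\pi/3$, and $\det(\sigma-1)=3^3$ on~$R$. As
$X\subseteq(\sigma-1)^{-1}Q$, we find $[X:Q]\leq27$, and therefore $[X:P]\leq9$.
\end{proof}

\end{document}
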